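# Parsimony distance and agreement forests: the sharp factor two, and approximation below two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the TBR distance between two binary phylogenetic trees is at most twice their maximum parsimony distance. The factor 2 is best possible; the previous bound was 1120. We also give the first polynomial-time approximation algorithms with ratio below 2 for maximum agreement forests: 33/17 for TBR distance (previously 3) and 21/11 for rooted SPR distance (previously 2). Finally, we settle two questions about the number of states. A parsimony distance of $k$ is always attained by a convex character with at most $k+1$ states, and the $t$-state parsimony distance has a linear kernel for every $t\ge2$.

## 1. Introduction

Let $S$ and $T$ be unrooted binary phylogenetic trees with leaf set $X$. A *character* $f$ is a colouring of $X$, and its colours are called *states*. The *parsimony score* $\ell_T(f)$ is the least number of bichromatic edges in an extension of $f$ to $T$. The *maximum parsimony distance* [6, 14] is
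$$d_{MP}=\max_f|\ell_T(f)-\ell_S(f)|.$$
Restricting to characters with at most $t$ states gives $d^t_{MP}$. We also use the one-sided quantity $d^+=\max_f(\ell_T(f)-\ell_S(f))$.

The tree bisection and reconnection distance $d_{TBR}$ and, for rooted trees, the subtree prune and regraft distance $d_{rSPR}$ are characterized by agreement forests [1, 3]. All these distances are NP-hard to compute, and $d^2_{MP}\le d^t_{MP}\le d_{MP}\le d_{TBR}$ for $t\ge 2$ [6, 14].

### Previous results

To our knowledge, the best previous results are the following.

* **The ratio $d_{TBR}/d_{MP}$.** Kelk, Fischer, Moulton and Wu [13] noted pairs of trees with ratio 2. Jones, Kelk and Stougie [12] proved that the ratio is at most 1120, and gave a $(560+\varepsilon)$-approximation for $d_{MP}$.
* **Approximating agreement forests.** The best ratio for $d_{TBR}$ is 3, due to Whidden and Zeh [18]. For $d_{rSPR}$, a long series of papers reached ratio 2 [4, 15, 16]; see [17] for a recent account.
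* **States in an optimal convex character.** For $d_{MP}=k\geq1$, Boes, Fischer and Kelk [2] showed that $7k-5$ states suffice. Fischer, Kelk and Vazquez Alferez [7] improved this to $2k$, showed that $k+1$ can be necessary, and conjectured that $k+1$ suffice.
* **Bounded-state distance.** Deen, van Iersel, Janssen, Jones, Murakami and Zeh [5] proved $d_{TBR}\le54\,d^t_{MP}(\log_2|X|+1)$. They obtained a kernel with $O(k\log k)$ leaves, where $k=d^t_{MP}$. Their main open question is whether there is a linear kernel.

### New results

**Theorem A.** For all $S,T$ we have $d_{TBR}\le2d^+\le2d_{MP}$. For every $k$ there are trees with $d_{MP}=k$ and $d_{TBR}=2k$.

**Theorem B.** The distance $d_{MP}$ is attained by a character that is convex on one of the two trees and has at most $d_{MP}+1$ states.

**Theorem C.** Let $S\ne T$ and $t\ge2$.

1. In polynomial time one can find a two-state character whose scores differ by at least $d_{TBR}/10$. Hence $d_{TBR}\le10\,d^t_{MP}$, and $d^t_{MP}$ has a 10-approximation.
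2. Cherry and chain reduction give a kernel with at most $200\,d^t_{MP}$ leaves.
3. The distance $d_{MP}$ has a polynomial-time 3-approximation.

**Theorem D.** In polynomial time one can find an agreement forest $\mathcal F$ with $|\mathcal F|-1\le\frac{33}{17}d_{TBR}$ for two unrooted binary trees, and one with $|\mathcal F|-1\le\frac{21}{11}d_{rSPR}$ for two rooted binary trees.

Theorems A and B are sharp. We do not claim that the constants in Theorems C and D are.

## 2. Preliminaries

For $R\in\{S,T\}$ and $\emptyset\ne Y\subseteq X$, the *hull* $R[Y]$ is the smallest subtree containing $Y$. An edge *splits* $Y$ if it lies in a hull of $Y$. Two disjoint sets *overlap* in $R$ if their hulls share a vertex. As degrees are at most three, the hulls then share an edge.

A set $Y$ is *compatible* if the restrictions $S|Y$ and $T|Y$ are equal. It is standard that this holds if and only if every four-element subset of $Y$ is compatible.

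A *family* is a collection of disjoint nonempty subsets of $X$, called *blocks*. It is *$R$-convex* if no two blocks overlap in $R$. It is an *agreement forest* if it is convex in both trees and all its blocks are compatible.

A refinement of a family $\mathcal C$ has the same union as $\mathcal C$. For an edge set $E$, let $\mathcal C/E$ be the refinement obtained by cutting the blocks at the edges of $E$. We write $Y$ for the one-block family $\{Y\}$. Define:

* $m(\mathcal C)$, the least size of a $T$-convex refinement of $\mathcal C$;
* $a(\mathcal C)$, the least size of an agreement forest refining $\mathcal C$.

Allen and Steel [1] proved that $d_{TBR}=a(X)-1$.

We identify a character with its partition $P$ of $X$. Then $\ell_T(P)=m(P)-1$. Indeed, deleting the bichromatic edges of an extension gives a convex refinement. Conversely, the hulls of a convex refinement extend to a partition of $T$ into connected parts. Fitch's algorithm [8] therefore finds a smallest $T$-convex refinement in polynomial time.

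Every character $f$ is refined by $X/E$ for some set $E$ of $\ell_S(f)$ edges of $S$. Also $\ell_S(X/E)\le|E|$ for every $E\subseteq E(S)$. Hence
$$d^+=\max_{E\subseteq E(S)}\bigl(m(X/E)-1-|E|\bigr).\tag{1}$$

We use three elementary facts throughout.

* **(P1)** Neither $m$ nor $a$ decreases under refinement. If a family is the disjoint union of $\mathcal C_1$ and $\mathcal C_2$, its $m$-value is at least $m(\mathcal C_1)+m(\mathcal C_2)$. Equality holds if no block of $\mathcal C_1$ overlaps a block of $\mathcal C_2$ in $T$.
* **(P2)** For an edge $e$ of $T$, $m(\mathcal C/e)\le m(\mathcal C)+1$, since $e$ splits at most one block of a $T$-convex family.
* **(P3)** Disjoint subsets of a compatible set overlap in $S$ if and only if they overlap in $T$. So if $P$ is $S$-convex with compatible blocks, every $T$-convex refinement of $P$ is an agreement forest.

## 3. The sharp inequality

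For a family $\mathcal C$ put
$$g(\mathcal C)=\max_{E\subseteq E(S)}\bigl(m(\mathcal C/E)-|E|\bigr),$$
and call a maximizing set $E$ *optimal* for $\mathcal C$. By (1), $g(X)=d^++1$. An optimal set for a single block $Y$ lies in $S[Y]$. By (P1) and (P2), for every edge $e$ of either tree,
$$g(\mathcal C/e)\le g(\mathcal C)+1,\qquad\text{and}\qquad g(\mathcal C)\ge\sum_{C\in\mathcal C}g(C).\tag{2}$$
For the second inequality, take the union of optimal sets for the blocks.

A *configuration* is a nonempty family in which every two blocks are separated by some edge, of $S$ or of $T$, that splits no block. Every one-block family is a configuration. Configurations are closed under $\mathcal C\mapsto\mathcal C/e$ and under nonempty restriction to a subset of the leaves.

A set *passes through* a vertex $w$ of $T$ if its $T$-hull contains $w$. For internal $w$, this means that it meets at least two of the three branches at $w$. The *load* of $w$ is the number of blocks passing through it. Let $\lambda(\mathcal C)\ge1$ be the largest load.

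**Proposition 1.** Every configuration satisfies
$$a(\mathcal C)+|\mathcal C|+\lambda(\mathcal C)\le2g(\mathcal C)+1 .$$

For $\mathcal C=\{X\}$ this says $d_{TBR}\le2d^+$. The load term is what makes an induction possible.

*Proof.* Take a counterexample of least *rank* $\sum_{C\in\mathcal C}(|C|-1)$, and write $\lambda=\lambda(\mathcal C)$. Thus
$$a(\mathcal C)+|\mathcal C|+\lambda\ge2g(\mathcal C)+2.\tag{3}$$
If an edge $e$ splits $s\ge1$ blocks, then $\mathcal C/e$ has smaller rank. By minimality and (2),
$$a(\mathcal C)+|\mathcal C|+s+\lambda(\mathcal C/e)\le2g(\mathcal C)+3.$$
Comparing with (3) gives
$$s+\lambda(\mathcal C/e)\le\lambda+1.\tag{4}$$

**Step 1: $\lambda\ge2$.** Suppose $\lambda=1$. By (4), no edge splits two blocks, so $\mathcal C$ is convex in both trees. If a block contained an incompatible quartet, cutting an edge on the quartet's middle path in $S$ would create load at least 2, contrary to (4). So $\mathcal C$ is an agreement forest. Then $a(\mathcal C)=|\mathcal C|\le g(\mathcal C)$, contrary to (3).

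**Step 2: splitting at a vertex of largest load.** Choose a vertex $w$ of $T$ with load $\lambda$. If possible, choose it so that some block meets all three branches at $w$. Let $V_1,\dots,V_\lambda$ be the blocks through $w$. Obtain $\mathcal D$ from $\mathcal C$ by dividing each $V_i$ according to the branches at $w$.

Given an edge $e$, assign a weight to each block of $\mathcal C$ that $e$ splits. A block not through $w$ has weight 1. The weight of $V_i$ is the number of its two parts that pass through $w$. The total weight is $s-\lambda$ plus the load of $w$ in $\mathcal C/e$. So (4) gives:

$(\ast)$ *Every edge has total weight at most 1.*

An edge that splits some $D\in\mathcal D$ gives weight at least 1 to the block of $\mathcal C$ containing $D$. An edge that splits two members of $\mathcal D$ inside the same $V_i$ gives $V_i$ weight 2. Therefore $(\ast)$ implies that **$\mathcal D$ is convex in both trees**.

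At least two blocks of $\mathcal C$ are not singletons. By minimality, $a(Y)+1\le2g(Y)$ for every nonempty subset $Y$ of a block. With $\Gamma=\sum_{D\in\mathcal D}g(D)$, we obtain
$$a(\mathcal C)+|\mathcal D|\le\sum_{D\in\mathcal D}(a(D)+1)\le2\Gamma.\tag{5}$$

**Step 3: no block meets all three branches at $w$.** Suppose $V$ does, with parts $W_1,W_2,W_3\in\mathcal D$. Every edge splitting $V$ gives it weight at least 1. By $(\ast)$, $V$ is the only such block, and
$$\mathcal D'=(\mathcal D\setminus\{W_1,W_2,W_3\})\cup\{V\}$$
is convex in both trees. We have $|\mathcal D'|=|\mathcal D|-2=|\mathcal C|+\lambda-1$. To contradict (3), it suffices to prove
$$a(\mathcal C)+|\mathcal D'|\le2g(\mathcal C).\tag{6}$$

A $T$-convex refinement of $\mathcal C/E$ has at most one block through $w$. That block meets at most three branches, and only two unless it lies in $V$. Hence, for every $E\subseteq E(S)$,
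$$m(\mathcal C/E)\ge m(\mathcal D/E)-2,\qquad m(\mathcal C/E)\ge\min\{m(\mathcal D'/E),\ m(\mathcal D/E)-1\}.\tag{7}$$
In particular $g(\mathcal C)\ge\Gamma-2$. Put $\gamma=\sum_jg(W_j)$. If $g(V)\le\gamma-2$, then
$$a(\mathcal C)+|\mathcal D'|\le2\sum_{D\in\mathcal D'}g(D)\le2(\Gamma-2),$$
which gives (6). So assume $g(V)\ge\gamma-1$.

Write $\mu(E)=\sum_jm(W_j/E)$. We claim that some $E\subseteq E(S)$ satisfies
$$\mu(E)-|E|=\gamma\qquad\text{and}\qquad m(V/E)-|E|\ge\gamma-1.\tag{8}$$

By $(\ast)$, each edge of $S[V]$ has exactly one side meeting at least two of the $W_j$. Orient the edge towards that side. A sink of this orientation is not a leaf, and each of its branches meets at most one $W_j$. So it is a vertex of $S$ whose three branches contain $W_1,W_2,W_3$, respectively.

Let $E$ be optimal for $V$. Write $E=E_1\sqcup E_2\sqcup E_3$ according to these branches, each including its edge at the sink. Then $W_j/E=W_j/E_j$, and
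$$\gamma-1\le m(V/E)-|E|\le\mu(E)-|E|\le\gamma.$$
If the last inequality is an equality, (8) holds.

Otherwise $m(V/E)=\mu(E)$, and exactly one $E_j$, say $E_1$, is not optimal for its $W_j$. An edge of $T$ separates $W_1$ from $W_2\cup W_3$. Thus $m(V/E)\le m(W_1/E)+m((W_2\cup W_3)/E)$, and so
$$m((W_2\cup W_3)/E)\ge m(W_2/E)+m(W_3/E).$$
Obtain $E'$ by replacing $E_1$ with an optimal set for $W_1$. Then $\mu(E')-|E'|=\gamma$. The partition of $W_2\cup W_3$ is unchanged, so (P1) and (P2) give $m(V/E')\ge\mu(E')-1$. This proves (8).

Add to the set in (8) an optimal set for each other member of $\mathcal D'$. The second inequality in (7) then gives $g(\mathcal C)\ge\Gamma-1$. Together with (5), this proves (6).

**Step 4: the remaining case.** Now each $V_i$ is a union $A_i\cup B_i$ of two members of $\mathcal D$, and $|\mathcal D|=|\mathcal C|+\lambda$. By the choice of $w$, no block meets all three branches at *any* vertex of load $\lambda$.

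As in (7), $m(\mathcal C/E)\ge m(\mathcal D/E)-1$ for all $E$, so $g(\mathcal C)\ge\Gamma-1$. Comparing (3) and (5) forces
$$g(\mathcal C)=\Gamma-1,\qquad a(\mathcal C)=\sum_{D\in\mathcal D}a(D),\qquad a(D)=2g(D)-1\quad(D\in\mathcal D).\tag{9}$$

Fix leaves $x_i\in A_i$ and $y_i\in B_i$. For a set $K\subseteq V_i$ through $w$, and for $D\in\mathcal D$, define
$$K^D=\begin{cases}(K\cap A_i)\cup\{y_i\}&\text{if }D=A_i,\\ \{x_i\}\cup(K\cap B_i)&\text{if }D=B_i,\\ \{x_i,y_i\}&\text{otherwise.}\end{cases}$$
In either tree $R$, the hull $R[K]$ has three parts: the path joining $R[A_i]$ to $R[B_i]$, a subtree of $R[A_i]$ determined by $K\cap A_i$, and a subtree of $R[B_i]$ determined by $K\cap B_i$. Since $\mathcal D$ is convex,
$$R[K]\cap R[D]=R[K^D]\cap R[D].\tag{10}$$

Say that $D$ *admits* $i$ if, for some such $K\subseteq V_i$, there is an agreement forest on $D\cup K^D$ that has $K^D$ as a block and has exactly $a(D)$ blocks meeting $D$. Otherwise $D$ *obstructs* $i$. Note that if $D\not\subseteq V_i$ and $D$ overlaps $V_i$ in neither tree, then $D$ admits $i$.

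*(a) Every index $i$ is obstructed by some $D$.*

Suppose all $D$ admit $i$, and choose witnessing forests. Let $A'\cup\{y_i\}$ and $\{x_i\}\cup B'$ be the blocks through $w$ in the forests for $A_i$ and $B_i$. Put $K=A'\cup B'$.

The set $K$ is compatible. Indeed, $A'|B'$ is a split of both restrictions to $K$. This settles quartets with two leaves on each side. In a quartet with a single leaf on one side, that leaf can be replaced by $x_i$ or $y_i$ without changing either topology. Quartets within one side lie in a compatible block.

By (10), $K$ and all the blocks not through $w$ in the witnessing forests form an agreement forest refining $\mathcal C$. Its size is $\sum_Da(D)-1$, contrary to (9).

*(b) No $D$ obstructs every index.*

Suppose $D$ does, and let $C\in\mathcal C$ contain $D$. Then $D$ overlaps each $V_i\ne C$ in some tree.

Suppose one of these overlaps, with $V_i$, is in $S$. Take $j\ne i$. Since $\mathcal C$ is a configuration, some edge splitting no block separates $V_i$ from $V_j$. It must be an edge of $S$, and it has $C$ on the side of $V_i$. Likewise, some edge splitting no block separates $C$ from $V_i$. It must be an edge of $T$, and it has $V_j$ on the side of $V_i$. Thus $C\neq V_j$, and they overlap in neither tree. So $D$ admits $j$, a contradiction.

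Hence all these overlaps are in $T$. Let $w'$ be the vertex of $T[D]$ nearest to $w$; note that $w'\neq w$. The block $C$ and all the $V_i$ pass through $w'$. If $C$ is not among the $V_i$, then $w'$ has load greater than $\lambda$. Otherwise $w'$ has load $\lambda$, the set $D$ meets the two branches at $w'$ not containing $w$, and $C$ also meets the third. Both cases are impossible.

*(c) Local optimal sets.*

Let $J_D$ be the set of indices obstructed by $D$. Let $\mathcal C_D$ be the restriction of $\mathcal C$ to $D\cup\{x_i,y_i:i\in J_D\}$, and let $n_D$ be its number of leaves outside $D$. We claim that some optimal set $E_D$ for $D$ satisfies
$$m(\mathcal C_D/E_D)=m(D/E_D)+n_D.\tag{11}$$

Consider an agreement forest refining $\mathcal C_D$. If no block passes through $w$, the $n_D$ outside leaves are singletons. If one does, it has the form $K^D$ for an index in $J_D$, so at least $a(D)+1$ blocks meet $D$. Exactly $n_D-1$ blocks then miss $D$. In both cases we get $a(\mathcal C_D)\ge a(D)+n_D$.

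Counting blocks gives $|\mathcal C_D|+|J_D|=n_D+1$, and $w$ has load $|J_D|$ in $\mathcal C_D$. The rank of $\mathcal C_D$ is $|D|-1+|J_D|$. The rank of $\mathcal C$ is that of $\mathcal D$ plus $\lambda$, which is larger by (b). Minimality and (9) now give
$$2g(\mathcal C_D)+1\ge a(D)+2n_D+1=2g(D)+2n_D .$$
By integrality, $g(\mathcal C_D)\ge g(D)+n_D$. For an optimal set $E_D$ of $\mathcal C_D$,
$$g(D)+n_D\le m(\mathcal C_D/E_D)-|E_D|\le m(D/E_D)+n_D-|E_D|\le g(D)+n_D .$$
Equality holds throughout, which proves the claim.

*(d) Combining the local sets.*

The sets $E_D$ lie in the disjoint hulls $S[D]$. Let $E$ be their union, and let $\mathcal Q$ be a smallest $T$-convex refinement of $\mathcal C/E$. By (9),
$$|\mathcal Q|\le\Gamma-1+|E|=\sum_Dm(D/E_D)-1 .$$
Each $D$ meets at least $m(D/E_D)$ blocks of $\mathcal Q$. Only a block through $w$ can meet two members of $\mathcal D$, and there is at most one such block. So $\mathcal Q$ has a block $K\subseteq V_i$ through $w$, and each $D$ meets exactly $m(D/E_D)$ blocks.

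By (a), some $D$ obstructs this $i$. Form a family from $K^D$, the blocks of $\mathcal Q$ contained in $D$, and the remaining leaves of $\mathcal C_D$ as singletons. By (10) for $T$, this family is $T$-convex. No edge of $E_D$ splits $K$, so by (10) for $S$ none splits $K^D$. The family therefore refines $\mathcal C_D/E_D$. It has $m(D/E_D)+n_D-1$ blocks, contrary to (11). ∎

**Proof of Theorem A.** It remains to prove sharpness. On five leaves, let $S$ have cherries $\{1,2\},\{3,4\}$ and let $T$ have cherries $\{1,3\},\{2,4\}$. All quartets are incompatible and there is no common nontrivial split, so $d_{TBR}\ge2$. A character with exactly $r$ states has score between $r-1$ and $5-\lceil5/r\rceil$, so $d_{MP}\le1$.

Given two pairs of trees, choose a leaf of each pair. In both trees, subdivide the two pendant edges and join the new vertices by an edge.

Under this operation $d_{TBR}$ is superadditive, since at most one block of an agreement forest uses the joining edge. Also $d_{MP}$ is subadditive. To see this, take an optimal extension in one tree and keep the colours of the two new vertices. Treat these vertices as the chosen leaves of the original pairs, and recolour each side optimally in the other tree.

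Joining $k$ copies gives $2k\le d_{TBR}\le2d_{MP}\le2k$. ∎

## 4. The number of states

We show that the parsimony score has a submodular lower bound that is tight at any prescribed cut set.

**Lemma 2.** For every $E\subseteq E(S)$ there is an integer-valued submodular function $h$ on the subsets of $E(S)$ such that $h(\emptyset)=0$ and $h(E')\le\ell_T(X/E')$ for all $E'$, with equality at $E'=E$.

*Proof.* Root $T$ by subdividing an edge, and let $X_u$ be the set of leaves below $u$. Run Fitch's algorithm for $P=X/E$. A leaf $u$ receives $\Phi(u)=\{\text{its block}\}$. An internal vertex $u$ with children $u',u''$ receives $\Phi(u')\cap\Phi(u'')$ if this is nonempty, and $\Phi(u')\cup\Phi(u'')$ otherwise. The score is the number of vertices of the second kind [8]. So, if $I$ is the set of vertices of the first kind, $\ell_T(P)=|X|-1-|I|$.

Let $L\subseteq\mathbb R^X$ be spanned by the constant function $\mathbf 1$ and the Haar-type functions
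$$\varphi_u=\mathbf 1_{X_{u'}}-\mathbf 1_{X_{u''}}\qquad(u\in I).$$
These are independent: in a nontrivial relation, a lowest $\varphi_u$ would be the only term not constant on $X_u$. Thus $\dim L=|I|+1$.

For an edge $e$ of $S$, let $\chi_e$ be the indicator of one side of $e$. Using pointwise products, define
$$h(E')=\dim\Bigl(L+\sum_{e\in E'}\chi_eL\Bigr)-\dim L .$$
The dimension of a sum of subspaces is submodular, so $h$ is submodular. The functions $\mathbf 1$ and $\chi_e$ for $e\in E'$ span the same space as the indicators of the blocks of $X/E'$. Therefore
$$h(E')=\sum_{C\in X/E'}\dim(L|_C)-|I|-1.\tag{12}$$

Let $\mathcal Q$ be a smallest $T$-convex refinement of $X/E'$. The function $\varphi_u$ is constant on $Q\in\mathcal Q$ unless $u\in T[Q]$, and each $u$ lies in at most one such hull. So the sum in (12) is at most $\sum_Q\dim(L|_Q)\le|\mathcal Q|+|I|$. This gives $h(E')\le\ell_T(X/E')$.

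For equality at $E$, it suffices to show $L|_C=\mathbb R^C$ for each $C\in P$. Restrict all functions to $C$. We prove by induction that the $\varphi_v$ with $v\in I$ at or below $u$, together with $\mathbf 1_{X_u}$ when $C\in\Phi(u)$, span all functions supported on $C\cap X_u$.

This is clear at leaves. At an internal vertex, we only need to produce the indicators for those children whose Fitch sets contain $C$.

* If both children's sets contain $C$, then both $\varphi_u$ and $\mathbf 1_{X_u}$ are available, and they give both indicators.
* If exactly one does, the other child's indicator is already in the span. Either $u\in I$ and $\varphi_u$ is available, or $C\in\Phi(u)$ and $\mathbf 1_{X_u}$ is available. Each gives the missing indicator.
* If neither does, there is nothing to prove.

At the root we obtain $L|_C=\mathbb R^C$. ∎

**Proof of Theorem B.** By symmetry assume $d_{MP}=d^+$. Let $E$ be a smallest maximizer in (1), and take $h$ from Lemma 2. For $e\in E$, minimality gives
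$$h(E\setminus\{e\})-(|E|-1)<h(E)-|E|,$$
so $h(E)-h(E\setminus\{e\})\ge2$. By submodularity,
$$h(E)\ge\sum_{e\in E}\bigl(h(E)-h(E\setminus\{e\})\bigr)\ge2|E|.$$
Hence $d_{MP}=h(E)-|E|\ge|E|$. The character $X/E$ is $S$-convex, attains $d_{MP}$, and has at most $|E|+1$ states. ∎

## 5. Two states and a linear kernel

### Peeling

Root a tree by subdividing an edge if necessary. This affects neither convexity nor parsimony scores. Fix a property of leaf sets, called *good*, that holds for singletons and is inherited by subsets.

Initially all leaves are *live*. While the set of live leaves is not good, choose a lowest vertex $u$ whose set $Y$ of live descendants is not good. Call $Y$ a *piece* and kill its leaves. The children of $u$ divide $Y$ into two nonempty good sets, its *halves*.

Suppose there are $k$ rounds. The pieces have disjoint hulls, and no two chosen vertices are adjacent. The halves and the final live set, if nonempty, form a convex partition into good sets. This partition is $X/E_0$, where $E_0$ consists of the $2k$ edges from the chosen vertices to their children.

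Peeling $T$ with "good" meaning "monochromatic under $f$" gives $\ell_T(f)\le2k$. Each piece contains two leaves with different states, so we obtain:

**Lemma 3.** For every character $f$, the tree $T$ contains at least $\ell_T(f)/2$ disjoint paths, each joining two leaves with different states.

### Proof of Theorem C

Put $d=d_{TBR}$. Peel $S$ with "good" meaning "compatible". Let $U$ be the set of $k$ chosen vertices, and let $P_0=X/E_0$. By (P3),
$$\ell_T(P_0)\ge d,\qquad\text{while}\qquad \ell_S(P_0)\le2k.$$

Each piece contains an incompatible quartet, say $pq|rs$ in $S$. Its *legs* are the paths $pq$ and $rs$ in $S$. The $2k$ legs are disjoint, so these quartets are leg-disjoint in the sense of [5]. In $T$, the paths $pq$ and $rs$ share an edge. Choose one such edge per quartet, call the resulting set $Z$, and put $Q_0=X/Z$. The ends of every leg have different states, so
$$\ell_S(Q_0)\ge2k,\qquad \ell_T(Q_0)\le k .$$
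One of $P_0,Q_0$ has score difference at least $\max(d-2k,k)\ge d/3$. This proves part 3.

For part 1, colour the components of $S-U$ with pairwise independent fair bits, and let $f$ be the resulting character. Give each $u\in U$ a majority colour of its neighbours. This costs one edge if the neighbours disagree, and nothing otherwise. They disagree with probability at most $3/4$, because for three bits the indicator of disagreement is half the number of unequal pairs. Distinct blocks of $P_0$ receive different bits with probability $1/2$. By Lemma 3,
$$\mathbb E[\ell_T(f)-\ell_S(f)]\ge\frac d4-\frac{3k}4 .$$

Colouring the components of $T-Z$ in the same way gives a character $f'$ with
$$\mathbb E[\ell_S(f')-\ell_T(f')]\ge k-\frac k2=\frac k2 .$$
The larger of the two bounds is at least $d/10$.

Pairwise independent bits need only $O(|X|)$ sample points: assign distinct nonzero binary vectors to the components, and take inner products with one uniformly random vector. Trying all sample points proves part 1.

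Deen et al. [5] show that cherry and chain reduction preserve $d^t_{MP}$, and that a fully reduced pair of distinct trees has at most $20\,d_{TBR}$ leaves. Applying part 1 to the reduced pair proves part 2. ∎

## 6. Approximating agreement forests below two

We treat the rooted and unrooted problems together.

In the rooted problem, first attach the old root and one extra leaf to a new root in each tree, and include that leaf in $X$. "Compatible" now refers to equality of rooted restrictions. With this meaning, $d_{rSPR}=a(X)-1$ [3]; see also [17] for this encoding of the root. Fact (P3) still holds. In the unrooted problem we root $S$ only for bookkeeping, and compatibility keeps its unrooted meaning.

Put $c=5$ in the rooted case and $c=8$ in the unrooted case. Peel $S$ with "good" meaning "compatible", obtaining $k$ pieces and the partition $P_0=X/E_0$. We may assume $k\ge1$, since otherwise the trees are equal.

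### 6.1 The linear program

We use the relaxation of Olver et al. [15], whose unrooted version is studied in [9]. It has a variable $x_L\ge0$ for each nonempty compatible set $L$:
$$z=\min\ \sum_Lx_L-1\quad\text{subject to}\quad\sum_{L\ni v}x_L=1\ \ (v\in X),\qquad\sum_{L:\,v\in R[L]}x_L\le1 ,$$
where the last constraints range over $R\in\{S,T\}$ and the internal vertices $v$ of $R$. Clearly $z\le a(X)-1$.

Separation for the dual asks for a compatible set whose two hulls have maximum total vertex weight. This is solved by dynamic programming [9, 15]. For rooted trees, tabulate the best weight for each pair $(u,v)$ of top vertices of the hulls. For internal $u,v$, combine two entries whose top vertices lie below different children of $u$ and of $v$, and add the weights of the connecting paths. For unrooted trees, root both trees at a leaf of the set, trying every leaf.

The ellipsoid method [11] therefore gives, in polynomial time, an optimal solution $x$ of polynomial support.

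The next lemma is the standard fractional colouring argument for intersection graphs of subtrees, which are chordal [10].

**Lemma 4.** Let $R\in\{S,T\}$. Suppose nonnegative weights $y_L$ on leaf sets cover each vertex of $R$ by hulls of total weight at most 1, with equality at the leaves. Then there is a random $R$-convex partition of $X$ containing each $L$ with probability $y_L$. Its distribution can be listed in time polynomial in the input.

*Proof.* Root $R$ and process the sets in order of increasing depth of the top vertex of their hulls. Every earlier hull that meets $R[L]$ contains the top vertex of $R[L]$. These hulls therefore have total weight at most $1-y_L$. Assign to $L$ the leftmost subset of $[0,1)$ of measure $y_L$ that avoids the subsets assigned to them. Each step creates at most one new interval endpoint. The sets assigned to a uniformly random point form the required partition. ∎

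Let $P$ be the random partition obtained from $x$ with $R=S$.

**Algorithm.** For $P_0$ and for every partition in the support of $P$, compute a smallest $T$-convex refinement. Return the smallest result.

The algorithm runs in polynomial time, and by (P3) it returns an agreement forest. To analyse it, we show that two independent samples of $P$ share many cut edges in expectation.

### 6.2 Many cuts lie in a small edge set

**Lemma 5.** There is a set $H$ of at most $ck$ edges of $S$ with the following property. Every $S$-convex partition $P'$ of $X$ into compatible sets equals $X/E$ for some $E\subseteq E(S)$ with $|E|=|P'|-1$ and $|E\cap H|\ge k$.

*Proof.* Let $Y$ be a piece with halves $A,B$. Call a non-leaf vertex of $S[Y]$ a *scar* if it has only one child in $S[Y]$.

There are at most $k$ scars over all pieces. Indeed, the subtree at the missing child of a scar contains a previously chosen vertex. Charge the scar to a highest such vertex $u_0$. The nearest chosen proper ancestor of $u_0$ determines the piece $Y$, and the scar is the lowest ancestor of $u_0$ in $S[Y]$. So no vertex is charged twice.

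Let $\hat S$ be the rooted tree $S[Y]$ with its scars suppressed. We identify a vertex of $\hat S$ with its set of descendant leaves. For such a set $Z$ with $|Z|\ge2$, write $Z_1,Z_2$ for its children.

*Claim. There are three or four pairwise incomparable vertices of $\hat S$, connected by at most $c-1$ edges, such that every choice of one leaf from each is an incompatible set.*

*Rooted case.* The halves are compatible and $Y$ is not. So the lowest common ancestors of $A$ and of $B$ in $T$ are comparable. Say all of $B$ lies below that of $A$. Then $|A|\ge2$. For $a_1\in A_1$, $a_2\in A_2$ and $b\in B$, the triple $a_1a_2|b$ is displayed by $S$ but not by $T$. Take $A_1,A_2,B$, which are connected by four edges.

*Unrooted case.* If $|A|\ge2$, let $\beta_A$ be the path in $T$ joining the disjoint hulls $T[A_1]$ and $T[A_2]$. If $|A|=1$, let $\beta_A$ be that leaf. Define $\beta_B$ likewise.

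If $\beta_A$ meets $\beta_B$, then neither half is a singleton. Every $A_1$–$A_2$ path in $T$ meets every $B_1$–$B_2$ path. Take $A_1,A_2,B_1,B_2$, which are connected by six edges.

Otherwise let $\pi$ be the path joining $\beta_A$ to $\beta_B$. Suppose each end of $\pi$ is either a singleton half or an interior vertex of its path $\beta_A$ or $\beta_B$. Then $T|Y$ is assembled from the two halves exactly as $S|Y$ is, contrary to the incompatibility of $Y$.

So, by symmetry, $|A|\ge2$ and $\pi$ starts at the end $w$ of $\beta_A$ that lies in $T[A_1]$. The vertex $w$ is not a leaf, so $|A_1|\ge2$. Since $A$ is compatible, $w$ separates $A_{11}$, $A_{12}$ and $A_2$ from one another.

Let $B'=B$ if $|B|=1$. Otherwise let $B'$ be one of $B_1,B_2$ whose $T$-hull avoids the other end of $\pi$. Every $A_2$–$B'$ path in $T$ contains $\beta_A$ and $\pi$. It therefore meets every $A_{11}$–$A_{12}$ path at $w$. Take $A_{11},A_{12},A_2,B'$, which are connected by at most seven edges. This proves the claim.

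We now move the selected vertices down. While a selected vertex has a scar below it, replace it by one of its children in $\hat S$, chosen so that a scar is left behind on the other side. Each move adds one edge of $\hat S$ to the connecting subtree. It also leaves behind a new scar, which will not lie on that subtree. The incompatibility property is preserved. At the end, *all* leaves of $S$ below the selected vertices belong to $Y$.

Let $H_Y$ be the edge set of the subtree of $S$ connecting the selected vertices. Each scar on this subtree adds one edge. So $|H_Y|$ is at most $c-1$ plus the number of scars of $Y$. Hence $H=\bigcup_YH_Y$ has at most $ck$ edges.

Let $P'$ be as in the lemma. Some edge $e_Y\in H_Y$ splits no block of $P'$. Otherwise, by convexity, the connected set $H_Y$ would lie in the hull of a single block. That block would have a leaf below each selected vertex, and would be incompatible.

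The edge $e_Y$ splits $Y$ and no other piece. So the $k$ edges $e_Y$ cut $X$ into exactly $k+1$ parts, and $P'$ refines this partition. While some part contains two blocks of $P'$, add the first edge of the path between their hulls. This edge splits no block of $P'$ and creates exactly one new part. The process ends with the required set $E$. ∎

### 6.3 Proof of Theorem D

By Lemma 5, write the random partition as $P=X/\mathbf E$, and put $p_e=\Pr[e\in\mathbf E]$. Then $\sum_ep_e=z$ and $\sum_{e\in H}p_e\ge k$. By Cauchy–Schwarz,
$$\sum_ep_e^2\ge\frac{k^2}{|H|}\ge\frac kc.\tag{13}$$

Fix any $E\subseteq E(S)$. Replace each $L$ in the support of $x$ by the blocks of $L/E$, each with weight $x_L$, adding the weights of equal sets. By (P3), the blocks of $L/E$ have disjoint $T$-hulls inside $T[L]$. The new weights therefore satisfy the hypothesis of Lemma 4 for $T$. That lemma gives a random $T$-convex refinement of $X/E$, so
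$$m(X/E)\le\sum_Lx_L\,|L/E|=\mathbb E\,|X/(E\cup\mathbf E)|\le1+\mathbb E\,|E\cup\mathbf E| .$$
That is,
$$m(X/E)-1\le z+\sum_{e\in E}(1-p_e).\tag{14}$$

Let $\mathcal F$ be the algorithm's output. Taking $E=E_0$ in (14) gives
$$|\mathcal F|-1\le z+2k .$$
Averaging (14) over $E$ distributed as $\mathbf E$, and using (13), gives
$$|\mathcal F|-1\le2z-\sum_ep_e^2\le2z-\frac kc .$$
Adding the first inequality to $2c$ times the second yields
$$|\mathcal F|-1\le\frac{4c+1}{2c+1}\,z .$$
The ratio is $21/11$ for $c=5$ and $33/17$ for $c=8$. Since $z\le a(X)-1$, the theorem follows. ∎

The same two constants bound the integrality gaps of the rooted and unrooted linear programs.

## References

1. B. Allen, M. Steel. Subtree transfer operations and their induced metrics on evolutionary trees. *Ann. Comb.* 5 (2001).
2. O. Boes, M. Fischer, S. Kelk. A linear bound on the number of states in optimal convex characters for maximum parsimony distance. arXiv:1506.06404.
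3. M. Bordewich, C. Semple. On the computational complexity of the rooted subtree prune and regraft distance. *Ann. Comb.* 8 (2005).
4. Z.-Z. Chen, Y. Harada, L. Wang. A new 2-approximation algorithm for rSPR distance. *ISBRA* 2017.
5. E. Deen, L. van Iersel, R. Janssen, M. Jones, Y. Murakami, N. Zeh. A near-linear kernel for two-parsimony distance. arXiv:2211.00378.
6. M. Fischer, S. Kelk. On the maximum parsimony distance between phylogenetic trees. arXiv:1402.1553.
7. M. Fischer, S. Kelk, S. Vazquez Alferez. A strengthened bound on the number of states required to characterize maximum parsimony distance. arXiv:2506.09888.
8. W. Fitch. Toward defining the course of evolution: minimum change for a specific tree topology. *Syst. Zool.* 20 (1971). See also J. Hartigan, Minimum mutation fits to a given tree, *Biometrics* 29 (1973).
9. M. Frohn, S. Kelk, S. Vychytilova. A branch-&-price approach to the unrooted maximum agreement forest problem. arXiv:2410.04122.
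10. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory B* 16 (1974).
11. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
12. M. Jones, S. Kelk, L. Stougie. Maximum parsimony distance on phylogenetic trees: a linear kernel and constant factor approximation algorithm. *J. Comput. Syst. Sci.* 117 (2021).
13. S. Kelk, M. Fischer, V. Moulton, T. Wu. Reduction rules for the maximum parsimony distance on phylogenetic trees. arXiv:1512.07459.
14. V. Moulton, T. Wu. A parsimony-based metric for phylogenetic trees. *Adv. Appl. Math.* 66 (2015).
15. N. Olver, F. Schalekamp, S. van der Ster, L. Stougie, A. van Zuylen. A duality based 2-approximation algorithm for maximum agreement forest. *Math. Program.* 198 (2023).
16. F. Schalekamp, A. van Zuylen, S. van der Ster. A duality based 2-approximation algorithm for maximum agreement forest. *ICALP* 2016.
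17. F. Shi, Y. Peng, X. Zeng, J. Liu, Q. Feng, J. Wang. Balanced divide and conquer for rooted maximum agreement forests. arXiv:2611.27160.
18. C. Whidden, N. Zeh. A unifying view on approximation and FPT of agreement forests. *WABI* 2009.
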